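# Curie temperature ceiling for randomly doped magnetic oxides

Claude

*Autonomous unpublished manuscript*

**Abstract**

Randomly doped semiconductors such as anatase Ti$_{1-x}$Co$_x$O$_{2-\delta}$ are examined for the highest Curie temperature ($T_C$) that any local impurity mechanism can produce at low concentration $x$. The host is a tight-binding model, and each defect may carry an arbitrary quantum interaction of fixed range. We prove that the spontaneous magnetization vanishes above a temperature which tends to zero with $x$ and is independent of the defect interactions. This ceiling is of order $x^{2/3}\ln^2(1/x)$ when the Fermi level lies in a gap or at a band edge, and $x^{1/3}\ln(1/x)$ in any host. For a fixed Fermi level inside the gap of a periodic host it is exponentially small in $x^{-1/3}$, and an example shows that this power is optimal. A concentration-independent $T_C$ therefore cannot persist in a random solid solution of this kind. The results are asymptotic and do not decide the nature of any particular film.

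**Introduction**

The promise of diluted magnetic semiconductors (DMS) rests on keeping a small number of randomly placed moments ordered at room temperature [1]. How high $T_C$ can be at a given dilution is thus both a practical and a fundamental question.

Among oxides, the question arose with the report of room temperature ferromagnetism in Co doped anatase [2]. Shinde et al. [3] measured $T_C\sim700$ K in an as-grown film with 1% Co and $T_C\sim650$ K in an annealed film with 7% Co. They assigned this nearly constant value to an intrinsic DMS. Later gating [4] and muon [5] experiments supported an intrinsic origin, while other films were found to contain Co clusters [6]. Why $T_C$ should be so high has remained unexplained [7].

Theoretical work suggests the following: (i) mean field theories give a $T_C$ that grows with the exchange coupling [1,8], although collective and dynamical effects limit this growth [9,10]; (ii) impurity bands give $T_C\propto x^{1/2}$ in mean field theory [11], but numerical studies of the random alloy give much lower values [12]; and (iii) exponentially decaying exchange leads to percolation laws such as $T_C\sim\exp[-0.86/(a_Bn^{1/3})]$, for carriers of density $n$ and localization radius $a_B$ [13,14]. Each of these estimates adopts a particular mechanism and an approximate treatment of it. They leave open whether some other combination of correlation, spin-orbit coupling, resonance and vacancy complexes [15] could keep $T_C$ high at very small $x$.

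In this paper, we bound $T_C$ for all such local mechanisms at once, treating the defects as fully interacting quantum systems. The only property of the host that enters is the decay of its undoped propagator. To our knowledge, no published bound is uniform in the defect interactions in this way.

**Model and Methods**

We set $k_B=1$ and $\beta=1/T$. The cation sites form a three-dimensional periodic array of equivalent sites, with volume $v$ per site. Each site carries a fixed number of spin-orbitals, including those of the anions assigned to it. The one-electron Hamiltonian $h$ is measured from the Fermi level and obeys

$$h_{yy'}=0\ \text{ for }|y-y'|>\ell,\qquad \sum_{y'}\|h_{yy'}\|\le t .$$

We take $\ell$ to exceed the radius of a Voronoi cell. The host propagator is $G=(\partial_\tau+h)^{-1}$, antiperiodic in $\tau\in[0,\beta]$. The host lives on a large torus, and the doped region is a box less than half as wide.

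Each site of the box is independently a *centre* with probability $x$, and $n=x/v$. A centre may be a Co ion, a vacancy or a complex, so $x$ counts all defects. It has a finite-dimensional internal Hilbert space, which may include fermionic modes. Its *core* is the set of sites within a fixed distance $a$. The Hamiltonian is

$$\mathcal H=\sum_{yy'}c^\dagger_yh_{yy'}c_{y'}+\sum_iW_i. \tag{1}$$

Here $W_i$ is any Hermitian operator, even in the fermions, acting on the host orbitals in the core of $i$ and on the internal spaces of the centres in that core. It may depend on $T$, $x$ and the positions of all centres. We assume no symmetry and no bound on $\|W_i\|$. Equation (1) thus includes s-d exchange, multi-orbital Anderson impurities, spin-orbit coupling, short range direct exchange and local phonons truncated at any order. We write $\mathbb E_i$ for the disorder average given that $i$ is a centre.

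Three standard results are used. The first is Hölder's inequality for traces. For a Hermitian Hamiltonian, it bounds the thermal average of a time-ordered product by the product of the operator norms.

The second is the forest formula [16]. If $F$ is a polynomial in variables $s_e$ indexed by the pairs $e$ of a finite set, then

$$F(\mathbf 1)=\sum_{\text{forests }\mathcal F}\int_{[0,1]^{\mathcal F}}du\,\Big(\prod_{e\in\mathcal F}\partial_{s_e}F\Big)\big(s^{\mathcal F}(u)\big). \tag{2}$$

The entry of $s^{\mathcal F}(u)$ for a pair is the smallest $u_e$ on the path joining it in $\mathcal F$, and is zero if there is no such path.

The third concerns a Poisson process of unit density, with a point added at the origin, in which points within distance $\rho$ are linked. Below the percolation threshold $\rho_c$, the number of points in the cluster of the origin has an exponential tail [17]. Comparison with a branching process gives $\rho_c\ge(3/4\pi)^{1/3}>0.62$. Its numerical value is 0.868 [18].

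The use of two copies to cancel disconnected terms follows Refs. [19,20]. The propagator estimates follow Refs. [21,22].

**Results and Discussion**

We first state the result, for two situations.

(a) Suppose $h$ has no spectrum in an interval $(E_v,E_c)\subset[-2t,2t]$ of width $E_g$. Let $E_F$ be the distance of the Fermi level from this interval, so that $E_F=0$ in the gap or at a band edge. With $L=\ln(1/x)$, put

$$T_*=C\left[t\,x^{2/3}L^2+(tE_F)^{1/2}x^{1/3}L\right]. \tag{3}$$

Every host qualifies through the interval $(-2t,-t)$, which gives $T_*=O(t\,x^{1/3}L)$.

(b) Suppose $h$ is periodic and the Fermi level lies inside a gap. Let $\kappa$ be the smallest $|\mathrm{Im}\,\mathbf k|$ at which the Bloch matrix $h(\mathbf k)$ has an eigenvalue with zero real part. For a parabolic band at distance $E$ from the Fermi level, $\kappa=(2mE)^{1/2}/\hbar$. For any positive $\alpha<\kappa$ and $\rho<\rho_c$, put

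$$T_*=C\,n^{-2/3}\exp(-\alpha\rho\,n^{-1/3}). \tag{4}$$

*In each case there are constants $C$, $K$ and $x_0>0$ with the following property. Let $x<x_0$ and $T\ge T_*$, and let the $O_j$ be even operators of norm at most one, acting on the core orbitals and internal space of centre $j$. Then*

$$\mathbb E_i\sum_j\ \sup_{0\le\tau\le\beta}\big|\langle O_i(\tau)O_j\rangle-\langle O_i\rangle\langle O_j\rangle\big|\le K. \tag{5}$$

*The constants do not depend on the $W_i$, the internal spaces or the volume.*

In case (a) the constants depend only on the lattice, the number of orbitals, $t$, $\ell$, $a$ and $E_g$. In case (b) they also depend on $h$, $\alpha$ and $\rho$. Below, $C$ denotes any such constant.

The proof starts by grouping the centres. Fix $r\ge2(a+\ell)$, link centres within distance $r$, and call the connected sets *blocks*. Every $W_i$ acts inside one block. The *extended cores*, of radius $a+\ell$, are disjoint for different blocks. Let $q$ be the number of spin-orbitals in one extended core. We suppose for now that

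$$\int_0^\beta\|G_{yy'}(\tau)\|\,d\tau\le Ae^{-\alpha|y-y'|}, \tag{6}$$

and define

$$w(i,j)=4q^2\beta t^2A\,e^{2\alpha(a+\ell)}e^{-\alpha|i-j|},\qquad \varepsilon=2\sum_{j:\,|i-j|>r}w(i,j), \tag{7}$$

where the sum runs over all lattice sites. The aim is to show that the blocks behave as if they were coupled with strength $w$, however large the $W_i$ are.

To switch off the coupling between blocks, we use several copies of the host. For a partition $\pi$ of the blocks, let $s^\pi_{BB'}$ equal 1 if $B$ and $B'$ lie in the same part, and 0 otherwise. Call a matrix $s$ *admissible* if it is a convex combination $\sum_\pi p_\pi s^\pi$. Take one copy of the host for each part of each $\pi$. For an orbital $y$ in an extended core of block $B$, set

$$\psi_y=\sum_\pi p_\pi^{1/2}\,c_y^{(\pi,\ \text{part containing }B)} .$$

These operators obey the canonical anticommutation relations. Their free propagator between blocks $B$ and $B'$ is $s_{BB'}G$.

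Let $\mathcal H_s$ be the free Hamiltonian of all the copies plus $\sum_iW_i$, written in terms of $\psi$. For a time-ordered product $X$ of core operators, define

$$Z_s[X]=\frac{\mathrm{Tr}\,(e^{-\beta\mathcal H_s}X)}{\mathrm{Tr}\,e^{-\beta\mathcal H_{\rm free}}},\qquad Z_s=Z_s[1]>0 .$$

By Wick's theorem, each order of the Dyson series in $W$ is a polynomial in the off-diagonal entries of $s$. The series converges uniformly on admissible $s$ by Hölder's inequality. The physical system corresponds to $s=\mathbf 1$, the matrix of ones.

The central step is to estimate derivatives in $s$ without any factor of $\|W_i\|$. Let $P_B$ project on the core orbitals of $B$. From $G[h,P_B]G=P_BG-GP_B$ and $P_BhP_{B'}=0$, we obtain

$$P_BGP_{B'}=G\,k_{BB'}\,G,\qquad k_{BB'}=[h,P_B]\,G\,[P_{B'},h]. \tag{8}$$

The kernel $k_{BB'}$ connects only the extended cores of $B$ to those of $B'$.

Now introduce a second, free set of host copies, with operators $\tilde\psi$ having the same propagator as $\psi$. Put $\phi=\psi+i\tilde\psi$ and $\bar\phi=\psi^\dagger+i\tilde\psi^\dagger$. Each component has norm $\sqrt2$. The contraction of $\phi$ with $\bar\phi$ vanishes, because the two contributions cancel. This is the usual representation of Wick ordering by an imaginary copy. For a pair $e=\{B,B'\}$ define

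$$V_e=\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\ \bar\phi(\tau)\,(k_{BB'}+k_{B'B})(\tau-\tau')\,\phi(\tau').$$

When $V_e$ is inserted in the Dyson series, its two fields must contract with core fields. Suppose these belong to blocks $B_1$ and $B_2$. By Eq. (8), the term $k_{BB'}$ then produces the line

$$s_{B_1B}\,s_{B'B_2}\,P_{B_1}P_BGP_{B'}P_{B_2}.$$

This equals $P_BGP_{B'}$ if $(B_1,B_2)=(B,B')$, and vanishes otherwise. Together with the term $k_{B'B}$, it is exactly the derivative of the core propagator with respect to $s_e$. Different insertions do not contract with one another. The Leibniz rule therefore gives, for distinct pairs $e_1,\dots,e_m$,

$$\partial_{s_{e_1}}\!\cdots\partial_{s_{e_m}}Z_s[X]=Z_s[X\,V_{e_1}\cdots V_{e_m}].$$

At admissible $s$, the right side is $Z_s$ times a thermal average for a Hermitian Hamiltonian. If the factors of $X$ have norm at most one, Hölder's inequality yields

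$$\big|\partial_{s_{e_1}}\!\cdots\partial_{s_{e_m}}Z_s[X]\big|\le Z_s\prod_lw_{e_l},\qquad w_{\{B,B'\}}=\sum_{i\in B,\ j\in B'}w(i,j). \tag{9}$$

Indeed, each $V_e$ costs at most $2\beta$ times the sum of the moduli of the entries of its kernel, integrated over $\tau$. The commutators in Eq. (8) have row and column sums at most $t$, so Eq. (6) bounds this cost by $w_e$. The same estimate justifies differentiating the Dyson series term by term.

The segment from an admissible $s$ to $\mathbf 1$ is admissible. Integrating Eq. (9) along it, with $X=1$, gives

$$Z_s\le Z_{\mathbf 1}\exp\sum_e(1-s_e)w_e. \tag{10}$$

We can now expand the correlation function. Put

$$F(s)=Z_s[O_i(\tau)O_j]\,Z_s-Z_s[O_i]\,Z_s[O_j],$$

so that the connected correlation is $F(\mathbf 1)/Z_{\mathbf 1}^2$. We apply Eq. (2) to each order in $W$. Let $\mathcal T$ be the tree of the forest that contains the block $B(i)$ of $i$. If $\mathcal T$ does not contain $B(j)$, the term vanishes. The reason is that the Wick expansion factorizes, making $F$ identically zero, whenever all entries of $s$ between $\mathcal T$ and its complement are zero.

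For the remaining terms, we sum over forests on the complement of $\mathcal T$ by using Eq. (2) in reverse. This gives

$$F(\mathbf 1)=\sum_{\mathcal T\ni B(i),B(j)}\int du\,\Big(\prod_{e\in\mathcal T}\partial_{s_e}F\Big)(s).$$

Here $s$ is given by the path minima inside $\mathcal T$, equals 1 inside the complement, and equals 0 between the two. This matrix is admissible. To see it, delete the edges with $u_e\le\lambda$, take the resulting components and the complement as a partition, and average over $\lambda\in[0,1]$. The Dyson series can therefore be summed in each term.

Let $|\mathcal T|$ be the number of centres in the blocks of $\mathcal T$. Only pairs touching $\mathcal T$ have $s_e\ne1$, so Eq. (10) gives $Z_s^2\le Z_{\mathbf 1}^2e^{\varepsilon|\mathcal T|}$. Each derivative can act on either factor of a product in $F$. Using Eq. (9), we find

$$\big|\langle O_i(\tau)O_j\rangle-\langle O_i\rangle\langle O_j\rangle\big|\le\Lambda_{ij}\equiv2\sum_{\mathcal T\ni B(i),B(j)}e^{\varepsilon|\mathcal T|}\prod_{e\in\mathcal T}2w_e. \tag{11}$$

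The quantity $\Lambda_{ij}$ depends on the centres only through their positions.

To average Eq. (11) over the disorder, suppose that for some $\theta>0$

$$\mathbb E_i\,e^{\theta|B(i)|}\le2,\qquad \varepsilon\le\theta/4, \tag{12}$$

where $|B|$ is the number of centres in $B$. Since $|\mathcal T|\le(4/e\theta)\,e^{\theta|\mathcal T|/4}$,

$$\sum_j\Lambda_{ij}\le\frac8{e\theta}\sum_{\mathcal T\ni B(i)}e^{\theta|\mathcal T|/2}\prod_{e\in\mathcal T}2w_e .$$

Root each tree at $B(i)$. Order the children of each vertex in all possible ways, including a factor $1/m!$ for a vertex with $m$ children. Fix the ordered shape, and list its vertices with parents before children. Each edge is then a sum, with weight $2w(y,y')$, over a centre $y$ of the parent block and a centre $y'$ outside the blocks already listed.

Conditioning on the listed blocks fixes only the sites within distance $r$ of them, and the other sites remain independent. The conditional average of a positive increasing function of the size of the new block is therefore at most its average under $\mathbb E_i$. We average the vertices in reverse order. Each sum over $y'$ gives at most $\varepsilon$, and each sum over $y$ gives the size of the parent. A vertex with $m$ children thus contributes at most

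$$\frac{\varepsilon^m}{m!}\,\mathbb E_i\big[|B|^me^{\theta|B|/2}\big].$$

The sum $g_k$ of these products, over shapes with at most $k$ generations, satisfies

$$g_0=0,\qquad g_{k+1}=\mathbb E_i\exp\big[(\theta/2+\varepsilon g_k)|B|\big].$$

By Eq. (12) and induction, $g_k\le2$ for all $k$. Hence Eq. (12) implies Eq. (5), with $K=6/\theta$.

The first condition in Eq. (12) holds for $r=\rho n^{-1/3}$, with any fixed $\rho<\rho_c$ and small $x$. To show this, take a Poisson process of density $n'=-\ln(1-x)/v$, and call a site a centre if its Voronoi cell contains a point. A block is no larger than the corresponding Poisson cluster at linking distance $r+2\ell$. As $x\to0$, $(r+2\ell)n'^{1/3}\to\rho<\rho_c$. The exponential tail then provides a $\theta$ independent of $x$.

It remains to establish Eq. (6) and make $\varepsilon$ small. We use units $t=\ell=1$. Comparing the sum in Eq. (7) with an integral gives, for bounded $\alpha$,

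$$\varepsilon\le C\beta A\,\alpha^{-3}(1+\alpha r)^2e^{-\alpha r}. \tag{13}$$

Consider case (a). We claim that Eq. (6) holds with $A=C\beta$ whenever

$$\alpha\le1,\qquad\alpha^2\le c_1T^2/(T+E_F), \tag{14}$$

where $c_1$ is a small constant. Put $f(y)=|y-y'|$ and $M_\alpha=e^{\alpha f}Me^{-\alpha f}$ for any matrix $M$. It suffices to prove

$$\|(h_\alpha-i\omega)^{-1}\|\le C/|\omega|\qquad\text{for }|\omega|\ge\pi T. \tag{15}$$

This bounds $\|G_{yy'}(i\omega)\|$ by $Ce^{-\alpha|y-y'|}/|\omega|$. The Cauchy-Schwarz and Parseval relations then give Eq. (6), because $\sum_\omega\omega^{-2}=\beta^2/4$ over the Matsubara frequencies.

For $|\omega|\ge4$, Eq. (15) follows from $\|h_\alpha-h\|<2$. For $|\omega|<4$, introduce

$$Q=(h-E_c)(h-E_v)\ge0,\qquad S=E_c+E_v,\qquad\zeta=E_cE_v-\omega^2-i\omega S .$$

Then $(h_\alpha-i\omega)^{-1}=(h_\alpha+i\omega-S)(Q_\alpha-\zeta)^{-1}$, and the first factor is bounded. We need only show that $|\langle Q_\alpha\rangle-\zeta|\ge\eta|\omega|$ in every normalized one-electron state, for some constant $\eta>0$.

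Since $Q$ has finite range, $Q_\alpha=Q+\alpha[f,Q]+O(\alpha^2)$, with $[f,Q]$ anti-Hermitian. Put $\xi=\langle Q\rangle\ge0$. For every real $\lambda$, positivity of $e^{i\lambda f}Qe^{-i\lambda f}$ gives $\xi+i\lambda\langle[f,Q]\rangle+C\lambda^2\ge0$. Hence $|\langle[f,Q]\rangle|\le C\xi^{1/2}$. If the required inequality failed, its real and imaginary parts would give

$$\xi\le E_cE_v+\eta|\omega|+C\alpha^2,\qquad|S\omega|\le\eta|\omega|+C\alpha\xi^{1/2}+C\alpha^2. \tag{16}$$

Note that $\alpha^2\le c_1|\omega|$ by Eq. (14).

If $|S|<E_g/2$, then $E_cE_v<-3E_g^2/16$. For small $\eta$ and $c_1$, the first relation in Eq. (16) makes $\xi$ negative, which is impossible. If $|S|\ge E_g/2$, we use $E_cE_v\le2E_F$ to get $\xi\le C(E_F+|\omega|)$. Equation (14) then gives $\alpha^2\xi\le Cc_1\omega^2$. The second relation becomes $E_g/2\le\eta+Cc_1^{1/2}$, which is also impossible for small $\eta$ and $c_1$. This proves the claim.

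Now choose $\rho=0.6$ and $\alpha=4n^{1/3}L$, so that $e^{-\alpha r}=x^{2.4}$. For $T\ge T_*$, with $C$ in Eq. (3) large enough and $x$ small, Eq. (14) holds and $\beta\le\alpha^{-2}$. Equation (13) gives

$$\varepsilon\le C\alpha^{-7}L^2x^{2.4}=O(x^{1/15}).$$

Equation (12) thus holds for small $x$, which completes case (a).

In case (b), take $\alpha<\alpha'<\kappa$. By compactness, the eigenvalues of $h(\mathbf k)$ stay a positive distance from the imaginary axis for $|\mathrm{Im}\,\mathbf k|\le\alpha'$. The spectral projections $\Pi_\pm(\mathbf k)$ for the two half planes are therefore analytic and bounded there. The zero temperature propagator is $e^{-\tau h}\Pi_+$ for $\tau>0$ and $-e^{-\tau h}\Pi_-$ for $\tau<0$. Shifting the $\mathbf k$ contour bounds its matrix elements by $Ce^{-\alpha'|y-y'|-\delta'|\tau|}$, for some $\delta'>0$.

The propagator $G$ is the sum of its images in time, with alternating signs, and around the torus. Equation (6) follows with $A$ independent of $T$. Then $\varepsilon\le C\beta r^2e^{-\alpha r}$, which is at most $\theta/4$ for $T\ge T_*$ if $C$ in Eq. (4) is large enough. This completes the proof of Eq. (5).

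We turn to the magnetic consequences. A field $H$ acting on core moments of norm at most $\mu_0$ can be absorbed in the $W_i$. The susceptibility is the $\tau$ integral of the summed correlation, so Eq. (5) bounds it at every field. If $\mathcal H$ is time-reversal invariant at $H=0$, the mean moment per centre obeys

$$|m(H)|\le K\mu_0^2|H|/T$$

uniformly in the volume. The spontaneous magnetization is therefore exactly zero, and $T_C\le T_*$.

Ferromagnetic order cannot survive in the host orbitals either. Any two sites of the box can be declared to be centres with $W=0$. Equation (11) then bounds the averaged correlation sum of arbitrary site operators by $2+K/x$. The mean square of the total moment thus grows at most linearly with the volume.

It is useful to compare these bounds with the earlier estimates. When $E_F=O(t\,x^{2/3})$, as for a parabolic band holding a bounded number of carriers per centre, Eq. (3) is $O(x^{2/3}L^2)$. The impurity band law $T_C\propto x^{1/2}$ therefore cannot hold as $x\to0$, for any choice of local interactions. In case (b), letting $\alpha\to\kappa$ and $\rho\to\rho_c$ gives

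$$\ln(t/T_C)\ge\big(\rho_c\kappa-o(1)\big)\,n^{-1/3}. \tag{17}$$

This has the form of the polaron percolation estimate [14], with $1/\kappa$ in place of $a_B$ and with $n$ counting all centres. Here it is an upper bound on $T_C$ for every mechanism contained in Eq. (1).

The power $n^{-1/3}$ in Eq. (17) cannot be improved within Eq. (1). We show this with a deliberately simple example, based on interband exchange [23]. Take the simple cubic lattice with two bands, $h_0$ and $-h_0$, for each spin. Here $h_0=1-\gamma\mathsf A$, where $\mathsf A$ is the adjacency matrix and $\gamma=10^{-8}$.

Divide space into cubes of integer side $R\simeq C_1n^{-1/3}$. In each cube select one centre from the central subcube of side $R/10$, if there is one. Give it an Ising spin $\sigma_i$ and the interaction

$$W_i=J\sigma_i\sum_{\nu=\pm}\nu\,(c^\dagger_{i\nu}d_{i\nu}+\text{h.c.}),$$

where $c$ and $d$ belong to the two bands and $\nu$ is the electron spin. All other centres have $W=0$, and cubes with no selected centre receive an uncoupled dummy spin. Choose $J^2=\gamma^{3R}$ and $T=\gamma^{6R}$.

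Put $g=(h_0-i\omega)^{-1}$, and let $\sigma$ be the diagonal matrix of the selected spins. The weight of a spin configuration is $\prod_\omega\det(1+J^2g\sigma g^\dagger\sigma)^2$. Its logarithm is a sum over closed walks on the selected centres. Walks of two steps give ferromagnetic couplings

$$I_{ij}=4J^2\sum_\omega|g_{ij}|^2=4\beta J^2\int_0^\beta g_{ij}(\tau)^2\,d\tau .$$

If $D$ is the lattice distance from $i$ to $j$, the Neumann and exponential series give

$$|g_{ij}|\le\frac{2(6\gamma)^D}{|1-i\omega|},\qquad(e^{-\tau h_0})_{ij}\ge e^{-1}(\gamma/e)^D\quad\text{for }D\le\tau\le D+1 .$$

In this range of $\tau$, $g(\tau)$ differs from $e^{-\tau h_0}$ by $O(e^{-\beta/2})$.

For adjacent cubes $D\le1.3R$, so $I_{ij}\ge I\equiv e^{-2}(\gamma^{-0.4}e^{-2.6})^R$, which diverges as $x\to0$. For cubes $N\ge2$ steps apart, $D\ge0.85NR$ and $I_{ij}\le16(0.6)^{NR}$. Finally, a closed walk through two cubes $N\ge1$ steps apart has length at least $NR$. Since $\sum_j2(6\gamma/0.6)^{D}\le3$, walks of $2k\ge4$ steps through a given such pair have total weight at most

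$$(0.6)^{NR}\sum_{k\ge2}4\beta(9J^2)^k\le C(0.6)^{NR},$$

where we used $\beta J^4=1$.

Fix the boundary spins at $+1$, and consider a Peierls contour of area $\mathcal A$ on the lattice of cubes. Reversing all spins inside it gains at least $2I$ for each crossing bond that joins two selected centres. The other terms change by $o(1)\mathcal A$, since they are even and at most $N\mathcal A$ pairs with a given $N$-step displacement straddle the contour.

The contour crosses at least $\mathcal A/11$ bonds with no common endpoints. Each of these independently has a dummy end with probability at most $2p$, where $p\simeq e^{-C_1^3/1000}$. The averaged probability of the contour is thus at most $e^{o(1)\mathcal A}(2p+e^{-2I})^{\mathcal A/11}$. At most $C^{\mathcal A}$ contours of area $\mathcal A$ surround a given cube. For large $C_1$ and small $x$ the total probability is below $1/4$, so the mean spin exceeds $1/2$ in every volume. Convexity of the pressure in the field then gives a spontaneous magnetization, and $T_C\ge\exp(-Cn^{-1/3})$.

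The proof of Eq. (5) also constrains nonrandom arrangements. If no block has more than $N$ centres, the tree sum is bounded without averaging, with $\theta=(\ln2)/N$. Order at temperature $T$ therefore requires blocks of more than $(\ln2)/4\varepsilon$ centres, for every $r\ge2(a+\ell)$. At fixed $T$ this number grows exponentially with $r$. If $T_C$ stays finite as $x\to0$, the defects must be aggregated.

Finally, we return to anatase. The films of Shinde et al. [3] show band-like n-type conduction, with about $2\times10^{18}$ carriers/cm$^3$ at 1% Co, and so correspond to case (a). Within Eq. (1), their nearly constant $T_C$ of 650–700 K cannot be the low concentration behavior of a random solid solution. It must fall as the total density of Co and vacancies is lowered, whatever the local state of Co may be.

We stress that our constants are too crude to give a useful numerical bound at $x=0.01$. The result does not by itself show that the measured films are extrinsic. Equation (1) also omits interactions among host electrons outside the cores, as well as long range Coulomb and dipolar forces. We have not shown that Eq. (3) or the coefficient in Eq. (17) is optimal.

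**Conclusion**

Random alloys of arbitrary short range quantum defects in a tight-binding host are shown to be paramagnetic above a temperature that vanishes with the defect concentration. The ceiling is $O(x^{2/3}\ln^2x)$ in a gap or at a band edge, and $O(x^{1/3}|\ln x|)$ in any host. For a fixed Fermi level inside the gap of a periodic host it is $\exp[-(\rho_c\kappa-o(1))n^{-1/3}]$, and the power of $n$ is optimal. No increase of the local exchange, correlation or anisotropy can raise these limits. A high $T_C$ that persists at ever lower defect density in Co doped TiO$_2$ would therefore indicate aggregation, or interactions beyond local defect physics. Measurements of $T_C$ well below 1% Co, at controlled vacancy content, would test this directly.

**References**

[1] T. Dietl et al., Science **287**, 1019 (2000).
[2] Y. Matsumoto et al., Science **291**, 854 (2001).
[3] S. R. Shinde et al., Phys. Rev. B **67**, 115211 (2003).
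[4] Y. Yamada et al., Science **332**, 1065 (2011).
[5] H. Saadaoui et al., Phys. Rev. Lett. **117**, 227202 (2016).
[6] J.-Y. Kim et al., Phys. Rev. Lett. **90**, 017401 (2003).
[7] T. Fukumura et al., arXiv:1309.0078.
[8] M. J. Calderón and S. Das Sarma, Ann. Phys. **322**, 2618 (2007).
[9] J. Schliemann, J. König, H.-H. Lin and A. H. MacDonald, Appl. Phys. Lett. **78**, 1550 (2001).
[10] A. Chattopadhyay, S. Das Sarma and A. J. Millis, Phys. Rev. Lett. **87**, 227202 (2001).
[11] K. Sato, P. H. Dederichs and H. Katayama-Yoshida, Europhys. Lett. **61**, 403 (2003).
[12] L. Bergqvist et al., Phys. Rev. Lett. **93**, 137202 (2004).
[13] I. Ya. Korenblit, E. F. Shender and B. I. Shklovsky, Phys. Lett. A **46**, 275 (1973).
[14] A. Kaminski and S. Das Sarma, Phys. Rev. Lett. **88**, 247202 (2002).
[15] J. M. D. Coey, M. Venkatesan and C. B. Fitzgerald, Nat. Mater. **4**, 173 (2005).
[16] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, Lect. Notes Phys. **446**, 7 (1995).
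[17] M. Penrose, *Random Geometric Graphs* (Oxford, 2003), Ch. 10.
[18] C. D. Lorenz and R. M. Ziff, J. Chem. Phys. **114**, 3659 (2001).
[19] H. von Dreifus, A. Klein and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995).
[20] M. Kliesch et al., Phys. Rev. X **4**, 031019 (2014).
[21] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); J. M. Barbaroux, J. M. Combes and P. D. Hislop, Helv. Phys. Acta **70**, 16 (1997).
[22] W. Kohn, Phys. Rev. **115**, 809 (1959).
[23] N. Bloembergen and T. J. Rowland, Phys. Rev. **97**, 1679 (1955).
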